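# EFFICIENT ESTIMATION OF THE SPECTRAL LINES OF ALMOST PERIODIC PROCESSES

Claude

*Autonomous unpublished manuscript*

The spectrum of a process with almost periodic covariance is carried by finitely or countably many lines. For Gaussian sequences we construct estimates of the positions of these lines that converge at rate $n^{-3/2}$ with the smallest possible asymptotic variance. The number of lines, the spectral densities and the harmonic relations among the lines are all unknown, and the densities may integrate to zero. Infinitely many lines are allowed under a condition that holds for almost every choice of frequencies. If the mass within distance $\delta$ of a line is $O(\delta^s)$, the minimax rate is $n^{-1-\min(s,1/2)}$. With no such condition the error is $o_P(n^{-1})$, and no faster rate is possible.

**1. Introduction.** Our purpose is to determine how accurately the frequencies of an almost periodic covariance can be recovered from one stretch of data. We observe $X_t$, $|t|\le n/2$, with $n$ even, from a real sequence with mean zero and covariance

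$$r_{t+k,t}=EX_{t+k}X_t=\sum_{b\in\mathcal L}a_b(k)e^{ibt},\qquad k\ge0. \tag{1.1}$$

Here $\mathcal L$ is a finite or countable subset of $\mathbb T=\mathbb R/2\pi\mathbb Z$, no sequence $a_b$ vanishes identically, and $a_{-b}=\overline{a_b}$. Each $b\in\mathcal L$ is the intercept of a line in the spectral plane, and we simply call $b$ a line. The spectral density $f_b$ on it satisfies $\int f_b=a_b(0)$.

Lii and Rosenblatt [11] consider Gaussian sequences with finite $\mathcal L$ and continuously differentiable $f_b$. They estimate the lines for which $|\int f_b|$ exceeds a preassigned level. The error is below $n^{-6/5}$ in their Theorem 4, and is $O(n^{-5/4}(\log n)^{1/4})$ in their Corollary 5.

The exponent $3/2$ for an isolated line is not new. It is classical for a sinusoid in the mean (Hannan [9]). Ciblat, Loubaton, Serpedin and Giannakis [4] obtained it, with asymptotic normality, for the cyclic frequency of a linearly modulated signal by maximizing a weighted sum of squared cyclic correlations. Dehay and Hurd [5] gave a convergent procedure, based on local maxima, for a finite or countable set of frequencies. Napolitano [12] surveys this work and the use of estimated frequencies in spectral estimation.

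Cramér–Rao bounds are available for a harmonic in multiplicative noise [3], and Delmas and Abeida [6] give Whittle-type information formulas for cyclostationary processes. Efficient estimation of a frequency when the waveform is unknown has been developed for periodic signals in the *mean*; see Golubev [7], Hall, Reimann and Rice [8], Castillo [2] and Serra [14].

We know of no earlier efficient estimate for the general model (1.1), nor of sharp rates when lines accumulate. These are the contributions of the paper. The gain in variance can be large: in Section 3, estimates of the type in [4, 11] have arbitrarily small efficiency. They use only cyclic correlations at the line itself. Ours also uses correlations at sums of lines, which may carry no spectral mass but serve to cancel noise.

Several ideas are borrowed. The first stage is the peak search of [4, 5, 11], with a growing number of lags. The second is a one-step correction in the manner of Le Cam, with an optimal estimating function in the sense of Godambe. Centering time makes frequency orthogonal to amplitude, as in [2, 7].

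Section 2 gives the procedure and the theorems, the principal one being Theorem 2. Examples are in Section 3 and proofs in the Appendix.

**2. Results.** For $x\in\mathbb T$, let $|x|$ be the distance to $0$. We write $\|\cdot\|$ for the Euclidean or operator norm. Put $\mathcal L_+=\mathcal L\cap(0,\pi)$ and $\mu(b)=\sum_{k\ge0}|a_b(k)|$, and regard $\mu$ as a measure on $\mathbb T$.

ASSUMPTION 1. The sequence is Gaussian, is not identically zero, and satisfies (1.1) with $\mu(\mathbb T)<\infty$.

The interference at a frequency $\beta$ from the other lines is measured by

$$\mu_\beta(\delta)=\sum_{0<|b-\beta|\le\delta}\mu(b),\qquad \omega_n(\beta)=\sum_{b\ne\beta}\mu(b)\min\Big\{1,\frac1{n|b-\beta|}\Big\}.$$

Always $\omega_n(\beta)\to0$, and $\omega_n(\beta)=O(1/n)$ if $\mathcal L$ is finite.

Let $L=\lfloor\log n\rfloor$, $N=n/2-L$ and $\eta=1/\log n$. Let $\operatorname{av}$ denote the average over $|t|\le N$. With $Y_t=(X_{t+k}X_t)_{0\le k\le L}$, set

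$$U(w)=\operatorname{av}Y_te^{-iwt},\qquad Z(w)=\operatorname{av}(t/n)Y_te^{-iwt}=(i/n)U'(w).$$

Call $w$ a *peak* if $\|U(w)\|\ge\eta$ and $\|U(w)\|>\|U(w')\|$ whenever $0<|w'-w|\le n^{-1/2}$. Let $\tilde b$ be the peak nearest to $b$.

THEOREM 1. *Let Assumption 1 hold and $b\in\mathcal L$. There is a constant $C$ such that, for large $n$ and $1\le x\le2\log n$,*

$$P\big\{n|\tilde b-b|>C\big(\sqrt{x/n}+\omega_n(b)\big)\big\}\le2e^{-x}+n^{-2}. \tag{2.1}$$

*If $\mathcal L$ is finite, then for large $n$, with probability at least $1-n^{-2}$, the map $b\mapsto\tilde b$ is a bijection from $\mathcal L$ onto the set of peaks. On this event the lines $0$ and $\pi$, when present, are found exactly.*

We turn to the constant. Let $\Gamma=(r_{s,t})$ act on $\ell^2(\mathbb Z)$, and call it *nondegenerate* if $\Gamma\ge cI$ for some $c>0$. Let $\tau(A)=\lim n^{-1}\sum_{|t|\le n/2}A(t,t)$. For $b\in\mathcal L_+$, define a symmetric matrix by

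$$D_b(t+k,t)=2\operatorname{Re}\{ia_b(k)e^{ibt}\},\qquad k\ge0.$$

Call $g\in\mathbb R^{\mathcal L_+}$ *admissible* if $\sum|g_b|\mu(b)<\infty$, and put $D_g=\sum g_bD_b$. The letter $h$ denotes a finitely supported vector on $\mathcal L_+$, and $h\cdot\mathbf b=\sum h_bb$. For nondegenerate $\Gamma$, set

$$J(g)=\tfrac1{24}\tau(\Gamma^{-1}D_g\Gamma^{-1}D_g),\qquad V(h)=\sup_{g\text{ admissible}}\{2h\cdot g-J(g)\}. \tag{2.2}$$

If $\mathcal L$ is finite, $J$ is given by a positive definite matrix and $V(h)=h^TJ^{-1}h$. For degenerate $\Gamma$, define $V(h)$ as the limit, as $\epsilon\downarrow0$, of its value for $\Gamma+\epsilon I$. Lemma A.4 shows that this limit exists and that $V(h)$ is always finite.

Let $G$ be the group generated by $\mathcal L$. The finite measure $\nu=\sum_{p\ge0}\mu^{*p}/p!$ charges every point of $G$.

ASSUMPTION 2. For some $\gamma\in(1/2,1)$ and some finite $F\subset\mathcal L$,

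$$\sum_{b\in\mathcal L\setminus F}\ \sum_{\beta\in G\setminus\{b\}}\mu(b)\nu(\beta)|b-\beta|^{-\gamma}<\infty.$$

ASSUMPTION 3. Either $\Gamma$ is nondegenerate, or $\sum|a_b(k)|\log(2+k+|a_b(k)|^{-1})<\infty$, the sum being over the nonzero coefficients.

Assumption 2 is void for finite $\mathcal L$, and it holds for almost all frequencies in general (Example 3). Assumption 1 of [11] alone implies all three assumptions. Indeed, it makes $\mathcal L$ finite and gives $\sum_k k^2|a_b(k)|^2<\infty$, so that $\sum_k k^{1/4}|a_b(k)|$ and $\sum_k|a_b(k)|^{3/4}$ converge by Hölder's inequality.

We now give the second stage. Put

$$m=\lfloor\log\log n\rfloor,\qquad \varepsilon=1/\log\log n,\qquad K=\exp\sqrt{\log n}.$$

Let $\xi$ be uniform on $[1,2]$ and independent of the data. Its only role is to keep thresholds away from borderline values.

1. *Retain* the peaks $w$ with $\|U(w)\|\ge\xi\eta$. Define a symmetric matrix on $|t|\le n/2$ by $\hat\Gamma(t+k,t)=\sum_wU_k(w)e^{iwt}$ for $0\le k\le L$, summed over retained peaks, and by zero for $k>L$.

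2. Form a list $\mathcal U$. It contains each retained peak. It also contains each tuple of $2,\dots,m$ retained peaks whose sum is farther than $\xi n^{-1/4}$ from every retained peak. For $u\in\mathcal U$, let $\tilde\beta_u$ be the peak or the sum.

3. For $\alpha=(\alpha_u)_{u\in\mathcal U}$ with $\alpha_u\in\mathbb C^{L+1}$, let $\hat B(\alpha)$ be the real symmetric matrix of the quadratic form $\sqrt n\sum_u\operatorname{Re}\alpha_u^*Z(\tilde\beta_u)$ in $X$, with the $\tilde\beta_u$ held fixed. Given a vector $h$ on the retained peaks in $(0,\pi)$, extended by zero to $\mathcal U$, minimize

$$\hat\Phi_h(\alpha)=2\operatorname{tr}\big[\{\hat B(\alpha)(\hat\Gamma+\varepsilon I)\}^2\big]+\varepsilon\|\alpha\|^2+K\sum_u\Big(\tfrac1{12}\operatorname{Re}\{i\alpha_u^*U(\tilde\beta_u)\}-h_u\Big)^2. \tag{2.3}$$

   The minimizer $\hat\alpha^h$ solves a linear system. Call the minimum $\hat\Psi(h)$. If $\hat\Gamma+\varepsilon I$ is not positive definite, set $\hat\alpha^h=0$.

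4. Replace each retained peak $w\in(0,\pi)$ by $w+n^{-1}\sum_u\operatorname{Re}(\hat\alpha_u^h)^*Z(\tilde\beta_u)$, where $h$ is the indicator of $w$. Move $-w$ symmetrically, and leave peaks at $0$ and $\pi$ unchanged.

Call the resulting set $\hat{\mathcal L}$, and let $\hat b$ be its point nearest to $b$.

For admissible $g$, let $\Gamma^{n,g}$ be obtained from (1.1) by moving each pair $\pm b$, $b\in\mathcal L_+$, to $\pm(b+n^{-3/2}g_b)$ without changing the coefficients. If $\Gamma$ is nondegenerate and $n$ is large, this matrix is positive definite on $|t|\le n/2$. It then defines a Gaussian law $P_{n,g}$ for the observations, with $P_{n,0}=P$.

THEOREM 2. *Let Assumptions 1–3 hold. With probability tending to one, the points of $\hat{\mathcal L}$ lie within $n^{-3/2+o(1)}$ of distinct lines, and any given line is among these. In particular, $P(\#\hat{\mathcal L}=\#\mathcal L)\to1$ when $\mathcal L$ is finite. For every $h$ and every $x>0$,*

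$$\limsup_{n\to\infty}P\{n^{3/2}|h\cdot(\hat{\mathbf b}-\mathbf b)|>x\}\le P\{|N(0,V(h))|>x\}. \tag{2.4}$$

*If $\Gamma$ is nondegenerate, then $\hat\Psi(h)\to V(h)$ in probability and, for every admissible $g$,*

$$n^{3/2}h\cdot(\hat{\mathbf b}-\mathbf b)-h\cdot g\Rightarrow N(0,V(h))\qquad\text{under }P_{n,g}. \tag{2.5}$$

For finite $\mathcal L$ and nondegenerate $\Gamma$, this gives $n^{3/2}(\hat{\mathbf b}-\mathbf b)\Rightarrow N(0,J^{-1})$ with no arithmetic condition on the lines. The next theorem shows that this cannot be improved, even if all the coefficients $a_b(k)$ are known.

A *relation* is a finitely supported integer vector $j$ with $j\cdot\mathbf b\in\pi\mathbb Z$. Let $\Lambda$ be the real span of the relations, and let $\Lambda^\perp$ consist of all $g\in\mathbb R^{\mathcal L_+}$ orthogonal to it. Define $V_\Lambda(h)$ as in (2.2), with the supremum restricted to admissible $g\in\Lambda^\perp$.

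THEOREM 3. *Let Assumption 1 hold with $\Gamma$ nondegenerate. Let the loss $l$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. For any estimates $T_n$, possibly randomized,*

$$\sup_{\mathcal I}\liminf_{n\to\infty}\max_{g\in\mathcal I}E_{n,g}\,l\big(n^{3/2}(T_n-h\cdot\mathbf b)-h\cdot g\big)\ge E\,l\big(N(0,V(h))\big), \tag{2.6}$$

*where $\mathcal I$ ranges over finite sets of admissible vectors. If $\mathcal I$ is restricted to $\Lambda^\perp$, the same holds with $V_\Lambda$ in place of $V$. For admissible $g\in\Lambda^\perp$ and large $n$, $\Gamma^{n,g}$ is the covariance of a process on all of $\mathbb Z$.*

By (2.5), $h\cdot\hat{\mathbf b}$ gives equality in (2.6). For degenerate $\Gamma$ we claim less. In that case (2.4) holds, while (2.6) applies to the arbitrarily close covariances $\Gamma+\epsilon I$, whose bounds decrease to $V(h)$.

If there are no relations, $V_\Lambda=V$. Otherwise, a motion of the lines that breaks a relation may fail to extend beyond the observed stretch, and $V_\Lambda$ is the natural target. It can be reached without knowing $\Lambda$.

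List the integer vectors $j$ on the retained peaks in $(0,\pi)$ for which $\sum|j_w|\le m$ and $j\cdot\tilde{\mathbf b}$ is within $1/n$ of a point $p_j\in\pi\mathbb Z$. Let $\hat y$ minimize $\hat\Psi(h+\sum_jy_jj)+\varepsilon\|y\|^2$, and put

$$\check T_n=h\cdot\hat{\mathbf b}+\sum_j\hat y_j\,(j\cdot\hat{\mathbf b}-p_j).$$

THEOREM 4. *Let Assumption 1 hold with $\Gamma$ nondegenerate, and let Assumption 2 hold with $F=\emptyset$. Suppose that every $g\in\Lambda^\perp$ is admissible. Then, for every $g\in\Lambda^\perp$,*

$$n^{3/2}(\check T_n-h\cdot\mathbf b)-h\cdot g\Rightarrow N(0,V_\Lambda(h))\qquad\text{under }P_{n,g}.$$

One might hope for the rate $n^{-3/2}$ under Assumption 1 alone. This is false, and the exponent $1/2$ in Assumption 2 marks the transition. For $0<s<1$ and $M\ge5$, let $\mathcal C(s,M)$ consist of the processes satisfying Assumption 1, each with a distinguished line $b$, such that

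$$\mu(\mathbb T)\le M,\qquad |a_b(0)|\ge1/M,\qquad \mu_b(\delta)\le M\delta^s\quad\text{for all }\delta>0.$$

The *strongest line* means the line in $(0,\pi)$ with largest $\mu(b)$.

THEOREM 5. (i) *Put $r_n=n^{-1-\min(s,1/2)}$. Then $\tilde b-b=O_P(r_n)$ uniformly over $\mathcal C(s,M)$. Conversely, for some $c>0$ and all large $n$, the class has two members whose distinguished lines are their strongest lines and differ by $cr_n$, while the laws of their observations are within total variation distance $1/2$. For $s\le1/2$ the two laws can be taken identical.*

(ii) *Under Assumption 1, $\tilde b-b=o_P(1/n)$ for every line. Conversely, given estimates $T_n$ and positive numbers $\epsilon_n\to0$, there is a single nondegenerate process satisfying Assumption 1 whose strongest line $b$ satisfies*

$$\limsup_{n\to\infty}P\{n|T_n-b|\ge\epsilon_n\}\ge1/2.$$

Thus no bound of the kind in [11, Theorem 4] extends to arbitrary countable $\mathcal L$.

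Finally, consider the spectral estimates

$$\hat f_w(\lambda)=\int_{\mathbb T}I_n(x+w,x)H_n(x-\lambda)\,dx.$$

Here $I_n(x,y)=F_n(x)\overline{F_n(y)}/\{2\pi(n+1)\}$ and $F_n(x)=\sum_{|t|\le n/2}X_te^{-itx}$. The periodic kernel has integral one and satisfies $0\le H_n\le C/d_n$, where $d_n$ is the bandwidth.

COROLLARY 1. *If Assumptions 1–3 hold and $nd_n\ge\log n$, then $\sup_\lambda|\hat f_{\hat b}(\lambda)-\hat f_b(\lambda)|=O_P(n^{-1/2})$ for each $b\in\mathcal L$.*

When $d_n\to0$, this is negligible against the usual stochastic error $(nd_n)^{-1/2}$. Limit laws on that scale for a known line therefore carry over to the estimated line.

**3. Examples.** Let $e_t$ be independent standard normal variables.

*Example 1.* Take $X_t=(1+\rho\cos bt)^{1/2}e_t$, with $0<\rho<1$ and $b/\pi$ irrational. Then $D_b=\operatorname{diag}(-\rho\sin bt)$, and integration by parts gives

$$J=\frac1{48\pi}\int_{-\pi}^{\pi}\frac{\rho^2\sin^2x}{(1+\rho\cos x)^2}\,dx=\frac{(1-\rho^2)^{-1/2}-1}{24}.$$

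For comparison, maximize a fixed positive definite form in finitely many cyclic correlations near $b$. This includes the statistic of [11]. Expanding the derivative at $b$ shows that the limiting variance is $\frac16\tau(A\Gamma A\Gamma)$, for a symmetric band matrix $A$ that has only the frequencies $\pm b$ and satisfies $\tau(AD_b)=12$.

This forces $A(t,t)=-(24/\rho)\sin bt+q\cos bt$ for some $q$. The diagonal alone then contributes at least $48/\rho^2+12$ to the variance.

| $\rho$ | 0.5 | 0.9 | 0.99 |
|---|---|---|---|
| $48/\rho^2+12$ | 204 | 71.3 | 61.0 |
| $J^{-1}$ | 155.1 | 18.5 | 3.9 |

The ratio is unbounded as $\rho\to1$. At $\rho=1$ we have $V=0$, and (2.4) gives $\hat b-b=o_P(n^{-3/2})$.

*Example 2.* For $X_t=e_t+\rho\cos(bt)e_{t-1}$, with $\rho\neq0$ and $b/\pi$ irrational, the lines are $0,\pm b,\pm2b$. Since $a_b(0)=0$, the lines $\pm b$ are excluded in [11]. Theorems 1 and 2 cover all five.

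*Example 3.* Suppose that $\mathcal L\subset\{j\cdot\theta\}$, where $\theta\in\mathbb T^d$, $d\le\infty$, and $j$ runs over finitely supported integer vectors. Suppose also that $\mu(j\cdot\theta)\le p_j$ for fixed summable weights $p_j$, and put $q=\sum_kp^{*k}/k!$.

For $j\ne j'$, the point $(j-j')\cdot\theta$ is uniform on $\mathbb T$ under Haar measure. Hence $\sum_{j\ne j'}p_jq_{j'}|(j-j')\cdot\theta|^{-\gamma}$ has a finite integral for every $\gamma<1$. So Assumption 2 holds with $F=\emptyset$ for almost every $\theta$.

If in addition $d<\infty$ and $\sum\|j\|p_j<\infty$, then for almost every $\theta$ each $g\in\Lambda^\perp$ is linear in $j$, and so is admissible. Theorem 4 therefore applies, for almost every $\theta$, to the autoregression $X_t=\rho\cos(\theta t)X_{t-1}+e_t$ with $|\rho|<1$. Its moving average expansion gives geometric weights $p_j$, and $\Gamma\ge(1+|\rho|)^{-2}I$.

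## APPENDIX

Positive constants $C,c$ may change from line to line, and $n$ is large. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $A_n$ for the restriction of a matrix to $|t|\le n/2$. Put $a_\beta^L=(a_\beta(k))_{k\le L}$, with $a_\beta=0$ for $\beta\notin\mathcal L$.

We use the following standard facts.

- A symmetric matrix whose $k$th subdiagonal is bounded by $p_k$ has norm at most $2\sum p_k$. In particular, $\|\Gamma\|\le2\mu(\mathbb T)$.
- A trigonometric polynomial $p$ of degree at most $d$ satisfies Bernstein's inequality $\sup|p'|\le d\sup|p|$. Hence $\sup|p|$ is at most twice its maximum over $8d$ equally spaced points.
- For real symmetric $B$, the Hanson–Wright inequality [13] gives

$$P\big\{|X^TBX-EX^TBX|>C\|\Gamma\|(\|B\|_2\sqrt x+\|B\|x)\big\}\le2e^{-x}. \tag{A.1}$$

- The variance of $X^TBX$ is $2\operatorname{tr}(B\Gamma_nB\Gamma_n)$. If the variances converge and $\|B\|\to0$, the centered forms are asymptotically normal, by diagonalization and Lindeberg's theorem.

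Let $\Delta(x)=\operatorname{av}e^{-ixt}$ and $W=U-EU$. Summation by parts gives

$$|\Delta^{(j)}(x)|\le Cn^j\min\{1,(n|x|)^{-1}\},\qquad j=0,1,2. \tag{A.2}$$

For any $\beta$,

$$U(w)=a_\beta^L\Delta(w-\beta)+R_\beta(w)+W(w),\qquad R_\beta(w)=\sum_{b\ne\beta}a_b^L\Delta(w-b). \tag{A.3}$$

By (A.2), $\|R_\beta^{(j)}(w)\|\le Cn^j\omega_n(\beta)$ when $|w-\beta|\le1/n$.

LEMMA A.1. *Put $z=Cn^{-1/2}\log n$, with $C$ large. On an event $\Omega_n$ of probability at least $1-n^{-2}$, we have $\sup_w\|W^{(j)}(w)\|\le n^jz$ for $j=0,1,2$.*

PROOF. The real and imaginary parts of each coordinate of $W(w)$ are centered quadratic forms with $\|B\|\le C/n$ and $\|B\|_2\le Cn^{-1/2}$. Apply (A.1) with $x=4\log n$ at $4n$ equally spaced points and to all $L+1$ coordinates. Bernstein's inequality extends the bound to all $w$ and to the derivatives. □

LEMMA A.2. *Let $b\in\mathcal L$, $\rho=\|a_b^L\|$ and $\kappa=\mu_b(3n^{-1/2})+(1+\mu(\mathbb T))z$. There is an absolute constant $c_0>0$ such that, if $\kappa\le c_0\rho$, the following holds on $\Omega_n$. The function $\|U\|$ has a unique maximizer $w_b$ on $|w-b|\le2n^{-1/2}$. Moreover, $|\|U(w_b)\|-\rho|\le C\kappa$ and, with $e=a_b^L/\rho$,*

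$$n|w_b-b|\le\frac C\rho\Big\{\frac{|\operatorname{Re}e^*W'(b)|}n+\omega_n(b)+\frac{z^2}\rho\Big\}\le\frac{C\{z+\omega_n(b)\}}\rho. \tag{A.4}$$

PROOF. On this arc, (A.2) bounds the $j$th derivative of $R_b+W$ by $Cn^j\kappa$. Thus $f=\|U\|^2$ satisfies

$$f(w)=\rho^2\Delta^2(w-b)+O(\rho\kappa),\qquad f''(w)=\rho^2(\Delta^2)''(w-b)+O(n^2\rho\kappa).$$

There is a $c_1>0$ such that $(\Delta^2)''\le-n^2/12$ on $|x|\le c_1/n$ and $\Delta^2\le1-c$ elsewhere. For small $c_0$, the maximum therefore lies in $|w-b|<c_1/n$, where $f''\le-n^2\rho^2/24$. So it is unique, and $|w_b-b|\le24|f'(b)|/(n\rho)^2$.

Since $\Delta'(0)=0$,

$$|f'(b)|=2|\operatorname{Re}U(b)^*U'(b)|\le2\rho|\operatorname{Re}e^*W'(b)|+Cn\rho\,\omega_n(b)+Cn\{\omega_n(b)+z\}^2.$$

Both $\omega_n(b)$ and $z$ are at most $\kappa\le\rho$, which gives (A.4). The estimate of $\|U(w_b)\|$ follows from (A.3). □

In this situation $w_b$ is a peak exactly when $\|U(w_b)\|\ge\eta$, and no other point within $n^{-1/2}/2$ of $b$ is a peak. Since $\|U(-w)\|=\|U(w)\|$, we have $w_{-b}=-w_b$. In particular, $w_b=b$ for $b=0,\pi$. Also, by (A.2), every peak $w$ satisfies, on $\Omega_n$,

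$$\sum_{|b-w|\le n^{-1/2}/2}\|a_b^L\|\ge\eta-Cz\ge\eta/2. \tag{A.5}$$

PROOF OF THEOREM 1. For fixed $b$, $\rho$ is eventually bounded below and $\kappa\to0$. So $\tilde b=w_b$ on $\Omega_n$. The form $n^{-1}\operatorname{Re}e^*W'(b)$ has $\|B\|_2\le Cn^{-1/2}$ and $\|B\|\le C\sqrt L/n$. Hence (A.1) and (A.4) give (2.1). If $\mathcal L$ is finite, Lemma A.2 applies to all lines at once, and (A.5) excludes further peaks. □

For the next two lemmas, let $\mathcal A_0$ be the algebra of real band matrices whose diagonals are trigonometric polynomials with frequencies in $G$. Let $\mathcal S$ be its symmetric part and $\mathcal A$ its closure in operator norm. The limit $\tau$ exists and is a positive trace on $\mathcal A_0$, and hence on $\mathcal A$.

The matrices $\Gamma$ and $D_g$ belong to $\mathcal A$. So does $\Gamma^{-1}$ in the nondegenerate case, since it is a norm limit of polynomials in $\Gamma$. Put $\Theta=\operatorname{diag}(t/n)_{|t|\le n/2}$.

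LEMMA A.3. *For $A,R\in\mathcal A$, we have $n^{-1}\operatorname{tr}\{(\Theta A_nR_n)^2\}\to\frac1{12}\tau(ARAR)$. If $\Gamma$ is nondegenerate, this also holds with $\Gamma_n^{-1}$ in place of $R_n$ and $\Gamma^{-1}$ in place of $R$. The limit is unchanged if $\Theta A_n$ is altered by a matrix of Hilbert–Schmidt norm $o(\sqrt n)$.*

PROOF. For matrices in $\mathcal A_0$, commutators with $\Theta$ have norm $O(1/n)$. Restriction commutes with multiplication up to errors of bounded rank and norm. The assertion thus reduces to $n^{-1}\sum(t/n)^2e^{i\beta t}\to\frac1{12}1_{\{\beta=0\}}$.

Approximation in norm gives the general case. For the inverse, approximate $1/x$ uniformly by polynomials on $[c,\|\Gamma\|]$. The last assertion follows from the Schwarz inequality. □

For $A\in\mathcal S$, put $\ell(A)=(\frac1{12}\tau(AD_b))_{b\in\mathcal L_+}$. Matrices with different frequency pairs $\pm\beta$ are orthogonal for $\tau(AA')$, and $\tau(D_b^2)>0$. Hence $\ell$ maps $\mathcal S$ onto the finitely supported vectors.

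LEMMA A.4. *Under Assumption 1,*

$$V(h)=\inf\{\tfrac16\tau(A\Gamma A\Gamma):A\in\mathcal S,\ \ell(A)=h\}. \tag{A.6}$$

*Under the hypotheses of Theorem 4, $V_\Lambda(h)=\inf_{\lambda\in\Lambda}V(h+\lambda)$.*

PROOF. First let $\Gamma$ be nondegenerate. Let $\mathcal H$ be the completion of $\mathcal S$ for $\tau(A^2)$, and give it the equivalent inner product $(A,A')=\frac16\tau(A\Gamma A'\Gamma)$. The element $E_g=\frac12\Gamma^{-1}D_g\Gamma^{-1}$ satisfies $(A,E_g)=g\cdot\ell(A)$ and $(E_g,E_g)=J(g)$. Therefore

$$(A,A)\ge2g\cdot\ell(A)-J(g),$$

which gives one inequality in each assertion.

For the converse, let $\Lambda'$ be $\{0\}$ or $\Lambda$. Let $A^\star$ have least norm in the closure of $\{A\in\mathcal S:\ell(A)\in h+\Lambda'\}$. It is orthogonal to every $A\in\mathcal S$ with $\ell(A)\in\Lambda'$. Hence there is a $g\in\mathbb R^{\mathcal L_+}$, orthogonal to $\Lambda'$, such that $(A^\star,A)=g\cdot\ell(A)$ on $\mathcal S$. It follows that $(A^\star,A^\star)=g\cdot h$.

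Comparing frequency components shows that $2\Gamma A^\star\Gamma=\sum g_bD_b$, an orthogonal series in $\mathcal H$. So $E_{g'}\to A^\star$ along finite truncations $g'$ of $g$, and

$$2h\cdot g'-J(g')\to(A^\star,A^\star).$$

This proves (A.6). When $\Lambda'=\Lambda$, the vector $g$ is admissible by hypothesis and we may take $g'=g$. This proves the second assertion.

For degenerate $\Gamma$, the quantity $\tau\{A(\Gamma+\epsilon I)A(\Gamma+\epsilon I)\}$ decreases to $\tau(A\Gamma A\Gamma)$ as $\epsilon\downarrow0$. Interchange the infima over $A$ and $\epsilon$. □

LEMMA A.5. *Let $\Gamma$ be nondegenerate and $g$ admissible. Define a symmetric matrix on $|t|\le n/2$ by $\dot\Gamma_g(t+k,t)=n^{-3/2}tD_g(t+k,t)$, $k\ge0$. Let $S_n(g)$ be the centered form with matrix $\frac12\Gamma_n^{-1}\dot\Gamma_g\Gamma_n^{-1}$. Then $\operatorname{var}S_n(g)\to J(g)$, $S_n(g)\Rightarrow N(0,J(g))$, and*

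$$\log(dP_{n,g}/dP)=S_n(g)-\tfrac12J(g)+o_P(1).$$

PROOF. By dominated convergence over $b$ and $k$, both $(\Gamma^{n,g})_n-\Gamma_n-\dot\Gamma_g$ and $\dot\Gamma_g-n^{-1/2}\Theta(D_g)_n$ have operator norm $o(n^{-1/2})$. Their Hilbert–Schmidt norms are therefore $o(1)$. Thus

$$H=\Gamma_n^{-1/2}\{(\Gamma^{n,g})_n-\Gamma_n\}\Gamma_n^{-1/2}$$

has $\|H\|=O(n^{-1/2})$, and $\frac12\operatorname{tr}H^2\to J(g)$ by Lemma A.3. With $e=\Gamma_n^{-1/2}X$, the log likelihood ratio is

$$-\tfrac12\log\det(I+H)+\tfrac12e^T\{I-(I+H)^{-1}\}e=\tfrac12(e^THe-\operatorname{tr}H)-\tfrac14\operatorname{tr}H^2+o_P(1).$$

The first term on the right is asymptotically normal and differs from $S_n(g)$ by $o(1)$ in mean square. □

PROOF OF THEOREM 2. In Steps 1–3, estimates involving the data are made on $\Omega_n$. Factors $n^{o(1)}$, such as $K$ and $1/\varepsilon$, are absorbed in $O(n^{-c})$.

*Step 1: the list.* Since $\nu\ge\mu$ and $F$ is finite, Assumption 2 gives

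$$\sum_{b\ne b'}\mu(b)\mu(b')|b-b'|^{-\gamma}\le C,\qquad \sum_{b\notin F,\ b\ne\beta}\mu(b)|b-\beta|^{-\gamma}\le\frac C{\nu(\beta)}\quad(\beta\in G). \tag{A.7}$$

Let $\mathcal L^*=\{b:\|a_b^L\|\ge\eta/3\}$. It has $O(\log n)$ members, and by (A.7) they are at least $c(\log n)^{-4}$ apart. Each of them satisfies $\mu_b(\delta)\le C\delta^\gamma\log n$ and $\omega_n(b)\le Cn^{-\gamma}\log n$. Lemma A.2 now yields, uniformly on $\mathcal L^*$,

$$|w_b-b|\le Cn^{-3/2}\log^2n,\qquad |\|U(w_b)\|-\|a_b^L\||\le n^{-1/5}. \tag{A.8}$$

Every peak is one of these $w_b$. To see this, let $S\ge\eta/2$ be the $\mu$-mass of the arc in (A.5), and let $b$ be its heaviest line. By (A.7), $S(S-\mu(b))\le Cn^{-\gamma/2}$. The other lines in the arc thus have mass $o(\eta)$, so (A.5) puts $b$ in $\mathcal L^*$.

Call $\xi$ *good* if it is farther than $n^{-1/10}$ from all the numbers $\|a_b^L\|/\eta$ and $n^{1/4}|\beta-b|$, where $b\in\mathcal L^*$ and $\beta$ is a sum of at most $m$ members of $\mathcal L^*$. There are $n^{o(1)}$ such numbers, so $\xi$ is good with probability tending to one. We condition on a good value. All subsequent estimates are uniform in that value.

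By (A.8), the retained peaks are exactly the $w_b$ with $b$ in the nonrandom set

$$\mathcal L_n=\{b:\|a_b^L\|\ge\xi\eta\}.$$

Likewise, $\mathcal U$ is the nonrandom list built from $\mathcal L_n$ by the same rule. Every fixed line eventually belongs to $\mathcal L_n$. Let $\beta_u$ be the true line or sum, and put $x_u=n^{3/2}(\beta_u-\tilde\beta_u)$. Then

$$\#\mathcal U+\sum_ux_u^2\le\exp\{C(\log\log n)^2\}=o(K). \tag{A.9}$$

Moreover, $\omega_n(\beta_u)=O(n^{-1/2-c})$ for all $u$. For single lines this was shown above. For tuples we have $\nu(\beta_u)\ge\eta^m/m!=n^{-o(1)}$, so by (A.7) the lines outside $F$ contribute $n^{-\gamma+o(1)}$. The lines in $F$ belong to $\mathcal L_n$. They are therefore farther than $n^{-1/4}$ from $\beta_u$ and contribute $O(n^{-3/4})$.

Now use (A.3) at $\beta_u$, the bound on $W''$, and the expansion

$$\Delta'(x)=-\tfrac1{12}n^2x\{1+O(L/n)+O(n^2x^2)\}.$$

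With $\zeta(\beta)=\sqrt n\{Z(\beta)-EZ(\beta)\}$, which is $O(\log n)$ by Lemma A.1, we obtain

$$U(\tilde\beta_u)=a^L_{\beta_u}+O(n^{-c}),\qquad \sqrt nZ(\tilde\beta_u)=\zeta(\beta_u)+\tfrac i{12}x_ua^L_{\beta_u}+O(n^{-c}). \tag{A.10}$$

*Step 2: a nonrandom criterion.* Define $\Gamma^\circ$, $B(\alpha)$ and $\Phi_h$ like $\hat\Gamma$, $\hat B(\alpha)$ and $\hat\Phi_h$, with $\beta_u$ in place of $\tilde\beta_u$ and $a^L_{\beta_u}$ in place of $U(\tilde\beta_u)$. Put $\ell_u(\alpha)=\frac1{12}\operatorname{Re}(i\alpha_u^*a^L_{\beta_u})$.

On $|t|\le n/2$ the phase errors $t(\tilde\beta_u-\beta_u)$ are at most $n^{-1/2+o(1)}$. Hence

$$\|\hat\Gamma-\Gamma^\circ\|=O(n^{-c}),\qquad \|\hat B(\alpha)-B(\alpha)\|_2\le Cn^{-c}\|\alpha\|,\qquad \|B(\alpha)\|\le n^{-1/2+o(1)}\|\alpha\|. \tag{A.11}$$

Also,

$$\|\Gamma^\circ-\Gamma_n\|\le2\sum\{|a_b(k)|:k>L\text{ or }|a_b(k)|<2\eta\}.$$

The right side is always $o(1)$, and it is $o(\varepsilon)$ under the second alternative of Assumption 3. Under either alternative, therefore,

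$$(1-o(1))(\Gamma_n+\varepsilon I)\le\Gamma^\circ+\varepsilon I\le(1+o(1))(\Gamma_n+\varepsilon I). \tag{A.12}$$

In particular, $\Gamma^\circ+\varepsilon I$ and $\hat\Gamma+\varepsilon I$ are positive definite.

Thus $\Phi_h$ and $\hat\Phi_h$ are quadratic forms in $(\alpha,h)$ whose matrices have norm $n^{o(1)}$ and differ by $O(n^{-c})$. Their Hessians in $\alpha$ are at least $2\varepsilon I$. The minimizer $\alpha^h$ of $\Phi_h$ is linear in $h$. Together with the minimum $\Psi(h)$, it satisfies

$$\|\alpha^h\|\le(K/\varepsilon)^{1/2}\|h\|,\qquad \|\hat\alpha^h-\alpha^h\|\le Cn^{-c}\|h\|,\qquad |\hat\Psi(h)-\Psi(h)|\le Cn^{-c}\|h\|^2. \tag{A.13}$$

By (A.10) and (A.13), every correction is at most $n^{-3/2+o(1)}$. This proves the first assertion of the theorem.

*Step 3: linearization.* Let $h_n$ be nonrandom vectors on $\mathcal L_n\cap(0,\pi)$ with $\|h_n\|\le n^{o(1)}$ and $\Psi(h_n)=O(1)$. Put $\alpha=\alpha^{h_n}$, and let $Q_n$ be the centered form with matrix $B(\alpha)$. Equations (A.10) and (A.13) give

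$$n^{3/2}h_n\cdot(\hat{\mathbf b}-\mathbf b)=Q_n+\sum_ux_u\{\ell_u(\alpha)-h_{n,u}\}+O(n^{-c}).$$

The last term of the criterion ensures that $\sum_u\{\ell_u(\alpha)-h_{n,u}\}^2=O(1/K)$. The sum above is therefore $o(1)$, by (A.9) and the Schwarz inequality.

The quantity $\operatorname{tr}(BRBR)$ is increasing in $R\ge0$. So (A.11)–(A.13) yield

$$n^{3/2}h_n\cdot(\hat{\mathbf b}-\mathbf b)=Q_n+o_P(1),\qquad \|B(\alpha)\|\to0,\qquad \operatorname{var}Q_n\le\Psi(h_n)+o(1). \tag{A.14}$$

*Step 4: the minimum.* Fix $h$, and fix $A\in\mathcal S$ with $\ell(A)=h$. Write

$$(2-1_{\{k=0\}})A(t+k,t)=\operatorname{Re}\sum_\beta\alpha_\beta(k)e^{i\beta t},\qquad k\ge0.$$

The sum is over finitely many $\beta\in G\cap[0,\pi]$, and $\alpha_0,\alpha_\pi$ are real.

Each such $\beta$ eventually occurs in the list. If it is a line, it belongs to $\mathcal L_n$. Otherwise it is the sum of a fixed tuple of lines. Its distance from $F$ is then a positive constant, and by (A.7) its distance from $\mathcal L_n\setminus F$ is at least $c\eta^{1/\gamma}$. So the tuple is listed.

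Assign $\alpha_\beta$ to one corresponding $u$, and zero to the rest of the list. For $b\in\mathcal L_+$ we have $\tau(AD_b)=\operatorname{Re}(i\alpha_b^*a_b)$. Hence $\ell_u(\alpha)=h_u$ for every $u$.

Furthermore, $\varepsilon\|\alpha\|^2\to0$ and $\|B(\alpha)-n^{-1/2}\Theta A_n\|_2\to0$. By Lemma A.3, $\Phi_h(\alpha)\to\frac16\tau(A\Gamma A\Gamma)$. Taking the infimum in (A.6), we get

$$\limsup_{n\to\infty}\Psi(h)\le V(h). \tag{A.15}$$

Apply (A.14) with $h_n=h$. Every subsequence then has a further subsequence along which $Q_n$ has a centered normal limit of variance at most $V(h)$. This proves (2.4).

*Step 5: the nondegenerate case.* In the setting of Step 3, we claim that for admissible $g$,

$$\operatorname{cov}(Q_n,S_n(g))=\operatorname{tr}\{B(\alpha)\dot\Gamma_g\}=h_n\cdot g+o(1). \tag{A.16}$$

Nondegeneracy and (A.14) give $\|B(\alpha)\|_2=O(1)$. The lines outside $\mathcal L_n$ therefore contribute at most $C\sum_{b\in\mathcal L_+\setminus\mathcal L_n}|g_b|\mu(b)=o(1)$ to the trace. Set $g_{-b}=-g_b$ and $g_0=g_\pi=0$. The remaining lines contribute

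$$\sum_u\sum_{b\in\mathcal L_n}g_b\operatorname{Re}\big\{i\alpha_u^*a_b^L\operatorname{av}(t/n)^2e^{i(b-\beta_u)t}\big\}.$$

Here $\sum_{b\in\mathcal L_n}|g_b|=O(\log n)$. Unless $u$ is the single line $b$, we have $|b-\beta_u|>n^{-1/4}$, so by (A.2) these terms total $O(n^{-c})$. The terms with $u=b$ give

$$\sum_bg_b\ell_b(\alpha)+O(n^{-c})=h_n\cdot g+O(K^{-1/2}\log n).$$

This proves (A.16).

Take $h_n=h$. Since $\operatorname{var}(Q_n-S_n(g))\ge0$, we have $\liminf\operatorname{var}Q_n\ge2h\cdot g-J(g)$ for every admissible $g$. Together with (A.14) and (A.15), this shows that $\operatorname{var}Q_n$ and $\Psi(h)$ both tend to $V(h)$. By (A.13), so does $\hat\Psi(h)$, in probability.

Every linear combination of $Q_n$ and $S_n(g)$ is a centered form whose matrix tends to zero in norm. The pair is thus asymptotically normal with covariance $h\cdot g$. This remains true after integrating over $\xi$. Lemma A.5 and Le Cam's third lemma give (2.5). □

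PROOF OF THEOREM 3. Fix an admissible $g\ne0$. By Lemma A.5, the family $(P_{n,yg})_{y\in\mathbb R}$ is locally asymptotically normal with information $J(g)>0$. The Hájek–Le Cam theorem [15, Theorem 3.11.5] says that the local asymptotic minimax risk for $y\,h\cdot g$ in such a family is at least the risk of a centered normal variable of variance

$$\frac{(h\cdot g)^2}{J(g)}=\sup_y\{2y\,h\cdot g-J(yg)\}.$$

Taking the supremum over all admissible $g$, or over those in $\Lambda^\perp$, proves the two bounds.

Now let $g\in\Lambda^\perp$ be admissible and suppose $\Gamma\ge cI$. For real $y$, let $\Gamma^{[y]}$ be obtained by multiplying $a_{\pm b}$ by $e^{\pm iyg_b}$ for $b\in\mathcal L_+$. Translating time by $2p$ multiplies $a_b$ by $e^{2ipb}$. Since $g$ annihilates all relations, Kronecker's theorem and the finiteness of $\mu$ show that $\Gamma^{[y]}$ is a norm limit of such translates. Hence $\Gamma^{[y]}\ge cI$.

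On any block of $n$ consecutive integers, $\Gamma^{n,g}$ is within $O(n^{-1/2})$ of some $\Gamma^{[y]}$. Partition $\mathbb Z$ into such blocks, keep the block diagonal part of $\Gamma^{n,g}$, and average over the $n$ positions of the partition. The result is at least $(c-o(1))I$, and its entries are $(1-|s-t|/n)_+\Gamma^{n,g}(s,t)$. It differs from $\Gamma^{n,g}$ in norm by at most $2\sum|a_b(k)|\min(1,k/n)\to0$. So $\Gamma^{n,g}$ is positive on $\ell^2(\mathbb Z)$. □

PROOF OF THEOREM 4. We keep the setting of the proof of Theorem 2. If $j$ is supported on $\mathcal L_n$ and $\sum|j_b|\le m$, then $\beta=2j\cdot\mathbf b$ has $\nu(\beta)\ge\eta^{2m}/(2m)!=n^{-o(1)}$. Assumption 2 with $F=\emptyset$, applied to the line $0$, shows that either $\beta=0$ in $\mathbb T$ or $|\beta|\ge n^{-o(1)}$. By (A.8), the listed $j$ are therefore exactly the relations with this support and size, and $p_j=j\cdot\mathbf b$. There are $n^{o(1)}$ of them.

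Let $y$ minimize $\Psi(h+\sum y_jj)+\varepsilon\|y\|^2$, and put $h_n=h+\sum y_jj$. As in Step 2, $\|y\|\le n^{o(1)}$ and $\hat y-y=O(n^{-c})$. Thus

$$n^{3/2}(\check T_n-h\cdot\mathbf b)=n^{3/2}h_n\cdot(\hat{\mathbf b}-\mathbf b)+O(n^{-c}).$$

Each fixed $\lambda\in\Lambda$ is eventually a fixed combination of listed relations. So (A.15) and Lemma A.4 give

$$\limsup\Psi(h_n)\le\inf_{\lambda\in\Lambda}V(h+\lambda)=V_\Lambda(h).$$

Hence (A.14) and (A.16) apply to $h_n$. For $g\in\Lambda^\perp$ we have $h_n\cdot g=h\cdot g$, so $\liminf\operatorname{var}Q_n\ge V_\Lambda(h)$. Conclude as in Step 5. □

PROOF OF THEOREM 5. On $\mathcal C(s,M)$,

$$\omega_n(b)=\frac1n\int_{1/n}^\infty\mu_b(x)x^{-2}\,dx\le\frac{Mn^{-s}}{1-s}.$$

The constants in the proof of (2.1) are uniform on this class, which gives the upper bound in (i). The upper bound in (ii) follows from (2.1) and $\omega_n(b)\to0$.

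For the lower bounds we use independent Gaussian variables with variances $1+\frac12\cos\phi(t)$. Let $\psi_n$ be the triangular wave of period $2n$ that equals $t$ on $|t|\le n/2$:

$$\psi_n(t)=\frac{4n}{\pi^2}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}\sin\frac{(2j+1)\pi t}n.$$

Write $\|\cdot\|_A$ for the sum of the moduli of the Fourier coefficients. This norm is submultiplicative, and $\|\psi_n\|_A=n/2$. Hence

$$\Big\|\exp\Big(\pm i\sum_j\delta_j\psi_{n_j}\Big)-1\Big\|_A\le\exp\Big(\tfrac12\sum_jn_j|\delta_j|\Big)-1. \tag{A.17}$$

(i) For $s\le1/2$, put $\delta=n^{-1-s}$ and compare

$$\phi_1(t)=(\pi/2+\delta)t,\qquad \phi_2(t)=\pi t/2+\delta\psi_n(t).$$

These agree on $|t|\le n/2$, so the observations have the same law. The first process belongs to $\mathcal C(s,M)$ with $b=\pi/2+\delta$.

By (A.17), the variance of the second differs from $1+\frac12\cos(\pi t/2)$ by at most $n^{-s}$ in $\|\cdot\|_A$. Its strongest line is therefore $b=\pi/2$. All its lines are multiples of $\pi/n$, and so

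$$\mu_b(x)=0\quad(x<\pi/n),\qquad \mu_b(x)\le n^{-s}\quad(x<\pi/2),\qquad \mu_b(x)\le2\quad\text{always}.$$

Thus it too belongs to $\mathcal C(s,M)$.

For $s>1/2$, take $\phi_2(t)=\pi t/2$ and $\delta=cn^{-3/2}$ instead. The Kullback–Leibler divergence is at most $C\sum_{|t|\le n/2}(\delta t)^2\le Cc^2$. Pinsker's inequality finishes the proof when $c$ is small.

(ii) Choose even $n_1<n_2<\cdots$ increasing so quickly that the numbers $d_j=4\epsilon_{n_j}/n_j$ satisfy $\sum n_jd_j\le1/10$ and $\sum_{i>j}d_i\le d_j/4$. For a choice of $\delta_j\in\{0,d_j\}$, set

$$b=\frac\pi2+\sum_j\delta_j,\qquad \phi(t)=bt-\sum_j\delta_j\psi_{n_j}(t).$$

By (A.17), the variance is within $0.03$ of $1+\frac12\cos bt$ in $\|\cdot\|_A$. So Assumption 1 holds and $b$ is the strongest line. Also $\Gamma\ge\frac12I$.

On $|t|\le n_j/2$, the terms with index $i\ge j$ cancel from $\phi$. The law of $T_{n_j}$ therefore depends only on $\delta_1,\dots,\delta_{j-1}$. Given these, choose $\delta_j$ so that

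$$P\Big\{\Big|T_{n_j}-\frac\pi2-\sum_{i\le j}\delta_i\Big|\ge\frac{d_j}2\Big\}\ge\frac12.$$

One of the two choices works, because the two centers are $d_j$ apart. On this event $|T_{n_j}-b|\ge d_j/4=\epsilon_{n_j}/n_j$. □

PROOF OF COROLLARY 1. The statistic $\hat f_0(\lambda)$ is a nonnegative quadratic form with $\operatorname{tr}B=1/(2\pi)$. By Parseval's relation, $\|B\|\le C/(nd_n)$, and hence $\|B\|_2^2\le C/(nd_n)$. It is also a trigonometric polynomial of degree at most $n$ in $\lambda$. Applying (A.1) with $x=2\log n$ at $8n$ points shows that $\sup_\lambda\hat f_0(\lambda)=O_P(1)$.

By the Schwarz inequality, $|\hat f_w(\lambda)|^2\le\hat f_0(\lambda+w)\hat f_0(\lambda)$. As a function of $w$, $\hat f_w(\lambda)$ has degree at most $n/2$. Bernstein's inequality and Theorem 2 now give

$$\sup_\lambda|\hat f_{\hat b}(\lambda)-\hat f_b(\lambda)|\le\frac n2|\hat b-b|\sup_\lambda\hat f_0(\lambda)=O_P(n^{-1/2}).\qquad\square$$

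REMARK. The rates for the peaks do not require normality. Suppose instead that $\sup_t\sum_{t_2,\dots,t_p}|\operatorname{cum}(X_t,X_{t_2},\dots,X_{t_p})|<\infty$ for every $p$. The product theorem for cumulants [1, Theorem 2.3.2] gives $E|W_k(w)|^{2p}\le C_pn^{-p}$ uniformly in $k$ and $w$, and also $e^*W'(b)=O_P(\sqrt n)$. The bounds of Lemma A.1 then hold with $z=n^{-1/3}$ and probability tending to one. So (A.4) yields $n|\tilde b-b|=O_P(n^{-1/2}+\omega_n(b))$. The efficiency statements are specific to the Gaussian case.

## REFERENCES

[1] Brillinger, D. R. (1975). *Time Series: Data Analysis and Theory*. Holt, Rinehart and Winston, New York.

[2] Castillo, I. (2007). Semi-parametric second-order efficient estimation of the period of a signal. *Bernoulli* **13** 910–932.

[3] Ciblat, P., Ghogho, M., Forster, P. and Larzabal, P. (2005). Harmonic retrieval in the presence of non-circular Gaussian multiplicative noise: Performance bounds. *Signal Processing* **85** 737–749.

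[4] Ciblat, P., Loubaton, P., Serpedin, E. and Giannakis, G. B. (2002). Asymptotic analysis of blind cyclic correlation-based symbol-rate estimators. *IEEE Trans. Inform. Theory* **48** 1922–1934.

[5] Dehay, D. and Hurd, H. (2013). Empirical determination of the frequencies of an almost periodic time series. *J. Time Ser. Anal.* **34**.

[6] Delmas, J.-P. and Abeida, H. (2026). Asymptotic frequency-domain FIM for multidimensional stationary and cyclostationary compound-Gaussian processes: Application to DOA estimation. arXiv:2611.02848.

[7] Golubev, G. K. (1988). On estimating the period of a signal of unknown shape corrupted by white noise. *Probl. Inf. Transm.* **24**.

[8] Hall, P., Reimann, J. and Rice, J. (2000). Nonparametric estimation of a periodic function. *Biometrika* **87** 545–557.

[9] Hannan, E. J. (1973). The estimation of frequency. *J. Appl. Probab.* **10** 510–519.

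[10] Hurd, H. L. and Miamee, A. (2007). *Periodically Correlated Random Sequences: Spectral Theory and Practice*. Wiley, Hoboken. (General background.)

[11] Lii, K.-S. and Rosenblatt, M. (2006). Estimation for almost periodic processes. *Ann. Statist.* **34** 1115–1139.

[12] Napolitano, A. (2019). *Cyclostationary Processes and Time Series: Theory, Applications, and Generalizations*. Academic Press.

[13] Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* **18**, no. 82.

[14] Serra, P. (2026). A semi-parametric Bernstein–von Mises theorem at rate $n^{-3/2}$ for frequency estimation. arXiv:2611.00821.

[15] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.
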